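\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\qed}{{\it Q.E.D.\/}\bigskip\par}
\newcommand{\rd}{\partial}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{Separable integrable systems on algebraic surfaces\\
and their Painlev\'e property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $N$-parameter family of curves on an algebraic surface with a meromorphic
2-form defines an integrable system, which is separated by the Abel-Jacobi
integral of a Seiberg-Witten differential. We determine when its solutions are
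single-valued. For $N\ge2$, either all flows are linearized on a generalized
Jacobian, or every flow has movable algebraic branch points. A condition in
linear algebra decides which. The first alternative occurs exactly on surfaces
birational to Poisson surfaces. As applications, we list all single-valued
variants of the Takasaki-Takebe system on the moduli space of rational
functions, and show that none exists over a base of higher genus or on an
elliptic surface of Kodaira dimension one.
\end{abstract}

\section{Introduction}

Moser \cite{Mo} solved the open Toda lattice by encoding its phase points in
rational functions $B(\lambda)/A(\lambda)$. With complex coefficients, these
functions form the monopole moduli space, which carries the symplectic form of
Atiyah and Hitchin \cite{AH}. Takasaki and Takebe \cite{TT} observed that the
resulting integrable system separates, in Sklyanin's sense \cite{Sk}, on the
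graph $z=A(\lambda)$. The passage to action-angle variables is generated by the
integral of the Seiberg-Witten differential $\log A(\lambda)\,d\lambda$. They
found the same structure over a cylinder and a torus and, following
\cite{Ta1}, on K3 and rational elliptic surfaces. They left open how far it
extends to other base curves, and to elliptic surfaces of higher degree, where
the genus of the spectral curve exceeds the number of its moduli.

Commutativity of the Hamiltonians imposes no restriction here, since it holds
for any family of curves on any surface \cite{Va,BT,ER}. What distinguishes the
classical examples is that their solutions are single-valued in complex time.
This is the property that Kowalevski \cite{Ko} used to find her top, now called
the Painlev\'e property. Two groups of results about it are known. On the
positive side, curves on K3 surfaces and other Poisson surfaces give systems
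linearized on Jacobians \cite{Be,Bo,Hu2}, and Hurtubise \cite{Hu1} recovered a
local symplectic surface from a fibration by Jacobians of ``rank two''. On the
negative side, Vanhaecke \cite{Va} and Abenda and Fedorov \cite{AF} studied
hyperelliptic systems whose level sets are proper strata of Jacobians and whose
solutions branch. A trigonal example is treated in \cite{BEF}.

In this paper we decide the question for every algebraic family of irreducible
spectral curves with at least two parameters. There are two main results.
\begin{enumerate}
\item {\em A criterion.} The derivatives of the Seiberg-Witten differential
span a space $V$ of differentials on the spectral curve. If the flow of just
one Hamiltonian is free of algebraic branch points, then $V$ contains the
holomorphic differentials and its annihilator under the residue pairing is a
ring. Conversely, this condition makes all flows single-valued. Nothing is
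assumed about the genus, the singularities of the curves or the poles of the
2-form.
\item {\em A classification.} A surface with a meromorphic 2-form carries a
single-valued system if and only if the 2-form has no zeros on some birational
model. When the curves meet only simple poles of the form, we also determine
the families.
\end{enumerate}
It follows that the sphere, the cylinder and the torus are the only possible
bases for the cylindrical fibrations of \cite{TT}, and that the elliptic
surfaces of higher degree carry no single-valued system at all. Over the three
bases we obtain complete lists of the single-valued systems whose spectral
curve is a graph. They include families with several groups of moving zeros and
poles, of arbitrary multiplicities. They do not include the trigonometric
system of \cite{TT}, which turns out to branch.

Some comments on sources are needed. The construction recalled in Section
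\ref{sec:out} is not new. The sufficiency of the criterion is Rosenlicht's
inversion theorem, and the existence of systems on Poisson surfaces is
essentially contained in \cite{Be,Bo,Hu2}. The contribution of this paper is
the necessity in both results and the lists that follow from it. The main step
is a converse to the classical self-association of a hyperplane section of a
canonical curve (see \cite{EP}). The contraction argument in Section
\ref{sec:sur} is modelled on the theory of surfaces with canonical hyperplane
sections \cite{Ep}. Takasaki \cite{Ta2} proposed a different extension to
higher genus, in which the separated variables are not independent. It lies
outside our setting.

Section \ref{sec:out} fixes the setting and states the theorems, and Section
\ref{sec:bra} proves the criterion. Sections \ref{sec:rat}--\ref{sec:ell} apply
it to rational, trigonometric and elliptic functions. Section \ref{sec:sur}
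classifies the surfaces, and Section \ref{sec:conc} sums up. Two auxiliary
proofs are placed in appendices.

\section{Outline of construction}
\label{sec:out}

The systems are built in the following steps. By ``general $u$'' we mean $u$ in
a dense Zariski open set, to which the parameter space is shrunk whenever
convenient.

\begin{enumerate}
\item Let $X$ be a smooth complex projective surface and $\omega\ne0$ a
meromorphic 2-form on it. Let $\calC\to U$ be a smooth projective family of
connected curves $C_u$ over a smooth irreducible variety of dimension $N\ge2$.
Let $F:\calC\to X$ be a morphism that maps each $C_u$ birationally onto its
image, different $u$ having different images. Thus the spectral curve $C_u$ is
the normalization of a curve on $X$.

\item The phase space consists of the pairs $(u,x_1+\dots+x_N)$ with
$x_k\in C_u$. Its 2-form is $\Omega=\sum_k F^*\omega(x_k)$. If the curves form a
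linear system, the phase space is birational to the symmetric product
$X^{(N)}$, and $u$ is recovered from the points by interpolation.

\item Choose local coordinates with $\omega=d\mu\wedge d\lambda$ near each
$F(x_k)$, and write the curve as $\mu=\mu(\lambda;u)$. The integral of the
Seiberg-Witten differential,
\begin{equation}
 S=\sum_{k=1}^N\int^{\lambda_k}\mu(\lambda;u)\,d\lambda,
\end{equation}
satisfies $\rd S/\rd\lambda_k=\mu_k$. Hence
$\Omega=\sum_k d\mu_k\wedge d\lambda_k=\sum_n du_n\wedge d\phi_n$, where
\begin{equation}
 \phi_n=\frac{\rd S}{\rd u_n}=\sum_{k=1}^N\int^{x_k}\eta_n,
 \qquad \eta_n=\frac{\rd\mu}{\rd u_n}\,d\lambda .
\end{equation}
Intrinsically, $\eta_n$ is the restriction to $C_u$ of the contraction of
$F^*\omega$ with any lift of $\rd/\rd u_n$. It is therefore a meromorphic
differential on $C_u$. The $\eta_n$ are linearly independent for general $u$,
since otherwise the image curve would stay fixed along a vector field on $U$.
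They span a space $V_u\cong T_uU$.

\item A Hamiltonian $h(u)$ preserves the level set $C_u^{(N)}$. In terms of the
covector $c=dh(u)\in V_u^*$, its equations of motion there are
\begin{equation}
 \sum_{k=1}^N\nu(x_k)\,\dot x_k=c(\nu)\qquad(\nu\in V_u),
\label{flow}
\end{equation}
where we write $\nu=\nu(x)\,dx$ in local coordinates. We say that this flow
{\em branches} if, for a nonempty open set of initial points, the solution
reaches a finite time $t_0$ near which it is a convergent series in
$(t-t_0)^{1/q}$ taking $q\ge2$ distinct values in $C_u^{(N)}$. No birational
change of the dependent variables can remove such branch points.

\item Let $V$ be a finite-dimensional space of differentials on a compact
Riemann surface $C$, with canonical bundle $K$. Choose an effective divisor
$P=\sum n_pp$ with $V\subset H^0(K(P))$, and let
$\calO_P=\bigoplus_p\calO_p/\mathfrak m_p^{n_p}$. Put
\begin{equation}
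 \langle f,\nu\rangle=\sum_{p\in P}\Res_p f\nu,\qquad
 V^\perp=\{f\in\calO_P\mid\langle f,V\rangle=0\}.
\end{equation}
The residue theorem gives $1\in V^\perp$. We call $V$ {\em of Rosenlicht type}
if
\begin{equation}
 H^0(K)\subset V\quad\text{and}\quad V^\perp\cdot V^\perp\subset V^\perp .
\label{ring}
\end{equation}
Enlarging $P$ replaces $V^\perp$ by its preimage, so the condition does not
depend on $P$.
\end{enumerate}

\begin{theorem}\label{thm:1}
One of the following alternatives holds for all general $u$.
\begin{itemize}
\item[(a)] $V_u$ is of Rosenlicht type. The level set is birational to the
generalized Jacobian of a possibly singular model of $C_u$, all flows are
linear on it, and the general solution is meromorphic in time.
\item[(b)] $V_u$ is not of Rosenlicht type. The flow of every Hamiltonian $h$
with $dh(u)\ne0$ branches.
\end{itemize}
\end{theorem}

In case (a) we call the system {\em single-valued}.

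\begin{theorem}\label{thm:2}
The pair $(X,\omega)$ carries a single-valued system if and only if it is
birational to a pair $(Y,\omega)$ in which $Y$ is smooth and projective and
$\omega$ has no curve of zeros. Such a $Y$ is a K3 surface, an abelian surface,
or a birationally ruled surface with an effective anticanonical divisor. Every
such pair carries single-valued systems with arbitrarily large $N$.
\end{theorem}

The condition on $Y$ says that $\omega^{-1}$ is a holomorphic Poisson
structure. The families of curves on $Y$ are described in Theorem \ref{thm:3}
of Section \ref{sec:sur}.

\section{Branching of solutions}
\label{sec:bra}

We first recall Rosenlicht's theorem \cite{Ro1,Ro2} (see also \cite{Se}). Let
$C'$ be an integral projective curve of arithmetic genus $N$ with normalization
$C$. Its regular differentials are the meromorphic differentials $\nu$ on $C$
with $\sum_{p\mapsto q}\Res_pf\nu=0$ for all $q\in C'$ and
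$f\in\calO_{C',q}$. They form a space of dimension $N$. The Abel map from
$C^{(N)}$ to the commutative algebraic group $\Pic^0(C')$ is birational, and it
pulls the invariant 1-forms back to the sums $\sum_k\nu(x_k)\,dx_k$ of regular
differentials.

Suppose that $V$ satisfies \eqref{ring}. Then $V$ is determined by its polar
parts, so it is the annihilator of $V^\perp$ in $H^0(K(P))$. The ring $V^\perp$
is a product of local algebras, each supported on a subset of the points of
$P$. Glue each subset to one point, and take as its local ring the functions
whose class lies in the corresponding algebra. This gives a curve $C'$ whose
space of regular differentials is $V$. By Rosenlicht's theorem, \eqref{flow} is
a translation flow on $\Pic^0(C')$. Its general solution is therefore
meromorphic, and it does not branch.

After shrinking $U$, the spaces in \eqref{ring} form algebraic vector bundles,
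so \eqref{ring} is a Zariski closed condition on $u$. Theorem \ref{thm:1} is
thus reduced to the following statement.

\begin{proposition}\label{prop:curve}
Let $V$ be a space of meromorphic differentials on $C$ of dimension $N\ge2$. If
the flow \eqref{flow} does not branch for one $c\in V^*\setminus\{0\}$, then
$V$ is of Rosenlicht type.
\end{proposition}

We use a local fact, proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:local}
Let $\Phi(x)$ be a holomorphic $N\times N$ matrix on a domain of $\bbC^N$ with
$\det\Phi\not\equiv0$. Let $\Delta$ be a smooth hypersurface along which $\Phi$
has rank $N-1$. Suppose that at some point of $\Delta$ the vector $c$ is not in
the image of $\Phi$ and the kernel of $\Phi$ is not tangent to $\Delta$. Then
the flow $\Phi(x)\dot x=c$ branches.
\end{lemma}

At a divisor of distinct points, \eqref{flow} has this form. The columns of
$\Phi$ are the evaluation functionals $\ev_{x_k}\in V^*$, given by
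$\nu\mapsto\nu(x_k)$. The evaluations at the points of any cofinite subset of
$C$ span $V^*$, so $\det\Phi\not\equiv0$.

\medskip\noindent{\it Proof of Proposition \ref{prop:curve}.}
Take the smallest $P$ with $V\subset H^0(K(P))$.

\medskip\noindent{\it Step 1: the elements of $V$ have no common zero.}
Suppose that they all vanish at $p$. Choose $x_2,\dots,x_N$ so that
$c,\ev_{x_2},\dots,\ev_{x_N}$ is a basis of $V^*$. Along $\Delta=\{x_1=p\}$ the
first column of $\Phi$ vanishes. The kernel is spanned by $\rd/\rd x_1$, and
the image does not contain $c$. By Lemma \ref{lem:local} the flow branches, a
contradiction.

Hence $V$ is a linear system in $K(P)$ without base points. By Bertini's
theorem, every $\eta$ in a dense open subset of $V$ has polar divisor exactly
$P$, has only simple zeros $x_1,\dots,x_d$, and satisfies $c(\eta)\ne0$. Fix
such an $\eta$. On $T=\bigoplus_{k=1}^dT_{x_k}C$ define a nondegenerate
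symmetric form, and a map $\beta:H^0(K(P))\to T$, by
\begin{equation}
 (\xi,\tilde\xi)=\sum_{k=1}^d\eta'(x_k)\,\xi_k\tilde\xi_k,\qquad
 \beta(\nu)_k=\frac{\nu(x_k)}{\eta'(x_k)} .
\end{equation}
Here $\eta'$ is the derivative of $\eta(x)$, and $-\beta(\nu)$ is the velocity
of the zeros of $\eta+\varepsilon\nu$ at $\varepsilon=0$. If $\beta(\nu)=0$,
then $\nu/\eta$ is holomorphic on $C$. Thus $\ker\beta=\bbC\eta$, and the
$\ev_{x_k}$ span the hyperplane of $V^*$ that annihilates $\eta$.

Put $W=\beta(V)$. Since $(\beta(\nu),\xi)=\sum_k\nu(x_k)\xi_k$, the orthogonal
complement $W^\circ$ of $W$ in $T$ is the space of linear relations among the
$\ev_{x_k}$.

\medskip\noindent{\it Step 2: $W^\circ\subset W$.}
Let $I\subset\{1,\dots,d\}$ be a set of $N$ indices whose evaluations have rank
$N-1$. Let $\xi\ne0$ be a relation supported in $I$. We claim that
\begin{equation}
 (\xi,\xi)=0 .
\label{iso}
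\end{equation}
Let $[\eta]$ move in $\bbP(V)$ and follow the zeros $(x_k)_{k\in I}$. This map
is an immersion, because an element of $V$ vanishing at these points is a
multiple of $\eta$. Its image is therefore a smooth hypersurface $\Delta$, whose
tangent space consists of the vectors $(\beta(\nu)_k)_{k\in I}$ with $\nu\in V$.
Along $\Delta$ the matrix $\Phi$ has rank $N-1$. At our point its image is the
annihilator of $\eta$, which does not contain $c$, and its kernel is $\bbC\xi$.
By Lemma \ref{lem:local}, $\xi$ is tangent to $\Delta$. So there is $\nu\in V$
with $\xi_k=\beta(\nu)_k$ for $k\in I$. This gives
$(\xi,\xi)=(\beta(\nu),\xi)=0$, as claimed.

Now choose a set $J$ of $N-1$ indices with independent evaluations. For
$j\notin J$ let $\xi^j$ be the relation supported in $J\cup\{j\}$ with
$\xi^j_j=1$. These vectors form a basis of $W^\circ$, and each is isotropic by
\eqref{iso}. If $\xi^j$ and $\xi^l$ have disjoint supports, they are
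orthogonal. Otherwise, for $j\ne l$, take $i\in J$ in both supports. The
relation
\begin{equation*}
 \xi=\xi^l_i\,\xi^j-\xi^j_i\,\xi^l
\end{equation*}
is supported in $(J\setminus\{i\})\cup\{j,l\}$. This set has $N$ elements, and
its rank is $N-1$ because $\xi^j_i\ne0$. Then \eqref{iso} gives
$0=(\xi,\xi)=-2\xi^l_i\xi^j_i(\xi^j,\xi^l)$. Hence the form vanishes on
$W^\circ$, which means $W^\circ\subset(W^\circ)^\circ=W$.

\medskip\noindent{\it Step 3: the conditions \eqref{ring}.}
For $\nu,\tilde\nu\in H^0(K(P))$, the differential $\nu\tilde\nu/\eta$ has
poles only at the $x_k$ and on $P$. The residue theorem gives
\begin{equation}
 (\beta(\nu),\beta(\tilde\nu))=-\langle\nu/\eta,\tilde\nu\rangle .
\end{equation}
If the class of $\nu/\eta$ in $\calO_P$ lies in $V^\perp$, then
$\beta(\nu)\in W^\circ\subset W$. Since $\ker\beta=\bbC\eta$, we conclude that
\begin{equation}
 \nu\in H^0(K(P)),\quad \nu/\eta\in V^\perp\quad\Longrightarrow\quad\nu\in V .
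\label{key}
\end{equation}
For holomorphic $\nu$ the class of $\nu/\eta$ is zero. Hence $H^0(K)\subset V$.

Next let $f,\tilde f\in V^\perp$. The polar part of $f\eta$ has total residue
$\langle f,\eta\rangle=0$, so it is the polar part of some $\nu\in H^0(K(P))$.
Then $\nu/\eta=f$ in $\calO_P$, and $\nu\in V$ by \eqref{key}. Therefore
\begin{equation*}
 \langle f\tilde f,\eta\rangle=\langle\tilde f,\nu\rangle=0 .
\end{equation*}
This holds for a dense set of $\eta\in V$, so $f\tilde f\in V^\perp$. \qed

Step 2 also gives a quick numerical test. Since $\dim W=N-1$ and
$\dim W^\circ=d-N+1$, a single-valued system must satisfy
\begin{equation}
 d\le2N-2 .
\label{cliff}
\end{equation}
For example, Vanhaecke's systems \cite{Va} have the curves
$G(\lambda,z)=\sum_nu_n\lambda^{N-n}$ and the form
$dz\wedge d\lambda/\varphi(\lambda,z)$, with arbitrary polynomials $G$ and
$\varphi$ such that $\varphi\,G_z\not\equiv0$. Here
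$\eta_n=\lambda^{N-n}d\lambda/(\varphi G_z)$, so $d\ge(N-1)\deg_zG$. Whenever
$\deg_zG\ge3$, every flow branches.

\section{Rational case}
\label{sec:rat}

In this section and the next two, $X=\Sigma\times\bbP^1$ and
\begin{equation}
 \omega=\frac{dz}{z}\wedge\theta,
\label{cyl}
\end{equation}
where $\theta\neq0$ is a meromorphic differential on a compact Riemann surface
$\Sigma$. The spectral curves are the graphs $z=A$ of an algebraic family of
meromorphic functions. Writing $\delta$ for a variation of $u$, we have
\begin{equation}
 V_u=\{\delta\log A\cdot\theta\}.
\end{equation}
A factor of $A$ independent of $u$ changes neither $V_u$ nor $\Omega$, and we
drop such factors. Locally on $U$, the function $A$ then has distinct moving
zeros and poles $\alpha_1,\dots,\alpha_r$, of orders $e_j\ne0$.

A zero of $\theta$ is a common zero of $V_u$, so by Step 1 it makes every flow
branch. A differential without zeros exists only in genus $0$ or $1$. Up to
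scale, it is $d\lambda$ on the sphere, $dx/x$ on the sphere, or $d\lambda$ on a
torus.

Let $\theta=d\lambda$ on the sphere, and
\begin{equation}
 A(\lambda)=\rho\prod_{j=1}^r(\lambda-\alpha_j)^{e_j}.
\end{equation}
We take $P=\sum_j\alpha_j+2\infty$. Then
$\calO_P=\bbC^r\times\bbC[\epsilon]/(\epsilon^2)$ with $\epsilon=1/\lambda$. For
$f=(f_1,\dots,f_r;f_\infty+f'\epsilon)$ one finds
\begin{equation}
 \langle f,\delta\log A\,d\lambda\rangle
 =\sum_{j=1}^r(f_\infty-f_j)\,e_j\,\delta\alpha_j-f'\,\delta\log\rho .
\label{pair:rat}
\end{equation}
A subalgebra of $\calO_P$ is spanned by its idempotents and its nilpotent
elements. So it is spanned by the indicator functions of the blocks of a
partition of $\{1,\dots,r,\infty\}$, possibly together with $\epsilon$. There
are only finitely many such subalgebras, so in case (a) one of them equals
$V_u^\perp$ on an open set of $u$. Inserting it in \eqref{pair:rat}, we obtain
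the following list.

\begin{proposition}
The system is single-valued if and only if, locally on $U$, the parameters
$\rho,\alpha_1,\dots,\alpha_r$ are free except for relations
\begin{equation}
 \sum_{j\in I}e_j\alpha_j=\mathrm{const}\qquad(I=I_1,\dots,I_b)
\label{block}
\end{equation}
with pairwise disjoint subsets $I_1,\dots,I_b$ ($b\ge0$), and possibly the
relation $\rho=\mathrm{const}$.
\end{proposition}

The reduced monopole system of \cite{TT} is the case $e_j=1$, $\rho=1$,
$I_1=\{1,\dots,r\}$. The whole list keeps the three coordinate systems found
there. With $B(\lambda)=\prod_{k=1}^N(\lambda-\lambda_k)$, expanding
$d\log A(\lambda_k)\wedge d\lambda_k$ gives
\begin{equation}
 \Omega=\sum_{j=1}^re_j\,d\log B(\alpha_j)\wedge d\alpha_j
 +d\log\rho\wedge d\sum_{k=1}^N\lambda_k .
\label{AH}
\end{equation}
Along any flow the following quantities are linear in $t$: $\log B(\alpha_j)$
for $j$ outside the blocks, $\log(B(\alpha_j)/B(\alpha_l))$ for $j,l$ in one
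block, and $\sum_k\lambda_k$ if $\rho$ is free. This gives $N$ linear equations
for the coefficients of $B$, which are therefore rational in $t$ and in
exponentials of $t$.

\section{Trigonometric (hyperbolic) case}
\label{sec:tri}

Let $x=e^{2\lambda}$, $\theta=dx/x$ and
\begin{equation}
 A=w_0\prod_{j=1}^r(1-x/a_j)^{e_j},\qquad
 w_j=a_j^{-e_j},\qquad w_\infty=(w_0w_1\cdots w_r)^{-1}.
\end{equation}
With $a_0=0$ we have
\begin{equation}
 \delta\log A\,\frac{dx}{x}=\sum_{j=0}^r\delta\log w_j\,\frac{dx}{x-a_j},
\end{equation}
and the residue at infinity is $\delta\log w_\infty$. All poles are simple.
Thus $\calO_P=\bbC^{r+2}$, and its subalgebras correspond to partitions.

\begin{proposition}
The system is single-valued if and only if there is a partition of
$\{0,1,\dots,r,\infty\}$ such that, locally on $U$, the $w_j$ are free except
for one relation $\prod_{j\in I}w_j=\mathrm{const}$ for each block $I$.
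\end{proposition}

With $B(x)=\prod_k(x-x_k)$, the symplectic form is
$\Omega=\sum_{j=0}^rd\log w_j\wedge d\log B(a_j)$. Monic polynomials $A$, which
appear in the trigonometric zastava \cite{FKRD}, correspond to the blocks
$\{0,\dots,r\}$ and $\{\infty\}$. The open Ruijsenaars-Toda curve of \cite{Ta2}
corresponds to $\{0\}$, $\{1,\dots,r\}$ and $\{\infty\}$.

The family $A=\prod_{j=1}^N\sinh(\lambda-\alpha_j)$ of \cite{TT} is not in the
list. Up to a fixed factor it is
\begin{equation*}
 u_0x^N-u_1x^{N-1}+\dots+(-1)^Nu_0^{-1},
\end{equation*}
so its only relation is $w_0/w_\infty=\mathrm{const}$. Hence $V^\perp$ is
spanned by $1$ and the function $f$ with $f(0)=1$, $f(\infty)=-1$ and
$f(a_j)=0$. Since $f^2\notin V^\perp$, {\em every flow of this system branches}
for $N\ge2$.

This can also be seen directly. Along a flow, the ratios $B(a_j)/s$ with
$s=\sqrt{B(0)}$ are exponentials in $t$. Let $\ell(x;t)$ be the polynomial of
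degree less than $N$ that interpolates them. Then
$B=\prod_j(x-a_j)+s\,\ell(x;t)$, and $s$ solves the quadratic equation
\begin{equation*}
 s^2-\ell(0;t)\,s-\prod_{j=1}^N(-a_j)=0 .
\end{equation*}
The branch points come from the zeros of its discriminant.

\section{Elliptic case}
\label{sec:ell}

Let $\Sigma$ be a torus and $\theta=d\lambda$. By Abel's theorem, a family of
elliptic functions is locally, up to a fixed factor,
\begin{equation}
 A(\lambda)=\rho\prod_{j=1}^r\sigma(\lambda-\alpha_j)^{e_j},\qquad
 \sum_{j=1}^re_j\alpha_j=\mathrm{const}.
\end{equation}
In other words, $A$ is a meromorphic section of a fixed line bundle. Now
\begin{equation}
 \delta\log A\,d\lambda=
 \Bigl(\delta\log\rho-\sum_{j=1}^re_j\,\delta\alpha_j\,
 \zeta(\lambda-\alpha_j)\Bigr)d\lambda .
\end{equation}
The first condition in \eqref{ring} says that $d\lambda\in V$, that is, $\rho$
is free. The second again leads to a partition.

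\begin{proposition}
The system is single-valued if and only if there is a partition
$I_1,\dots,I_b$ of $\{1,\dots,r\}$ such that, locally on $U$, the parameters
$\rho,\alpha_1,\dots,\alpha_r$ are free except for the relations
\eqref{block}. In that case $N=r+1-b$.
\end{proposition}

Formula \eqref{AH} remains valid with $B=\prod_k\sigma(\lambda-\lambda_k)$,
because $\zeta$ is odd. The level sets are birational to extensions of $\Sigma$
by $(\bbC^*)^{r-b}$.

For one block and $e_j=1$, the function $A$ runs through all holomorphic
sections of a line bundle of degree $N$. The Hamiltonians are then given by
linear interpolation alone. The phase space is birational to a symmetric
product of the total space of that bundle, as is the elliptic zastava space for
$\mathrm{SL}(2)$ \cite{FMP}. The elliptic system of \cite{TT} makes the
opposite choice: it fixes $\rho$ and lets $\sum_j\alpha_j$ vary. Its surface
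then moves with the Hamiltonians, so our theorems do not apply to it. Fixing
$\sum_j\alpha_j$ and freeing $\rho$ removes the implicit equation for
$\sum_j\alpha_j$ that is needed there, and gives a single-valued system.

\section{Perspective from Poisson surfaces}
\label{sec:sur}

We now return to an arbitrary surface. Standard facts on surfaces are taken
from \cite{BHPV}.

\medskip\noindent{\it Proof of Theorem \ref{thm:2}.}
Suppose that the system is single-valued, and let $\Gamma$ be the class of the
image curves. The curves through a general point of $X$ form a family of
dimension $N-1\ge1$. So two distinct curves meet, and $\Gamma^2>0$.

If a point lies on all the curves, blow it up. After shrinking $U$ the family
lifts to the new surface, and the spaces $V_u$ do not change. This lowers
$\Gamma^2$, which stays positive, so after finitely many steps there is no base
point. A general curve then avoids any prescribed finite set.

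Write $\operatorname{div}\omega=Z-D$, with $Z$ and $D$ effective and without
common components. If a general curve met $Z$, it would do so at a point
outside the finite set $Z\cap D$. There $\omega$ is holomorphic and vanishes,
so all the $\eta_n$ would vanish at a point of $C_u$. This contradicts Step 1
of Section \ref{sec:bra}. Hence $\Gamma\cdot Z_i=0$ for every component $Z_i$
of $Z$.

Assume $Z\ne0$. The Hodge index theorem gives $Z^2<0$ and $Z_i^2<0$. Since
$D\cdot Z\ge0$,
\begin{equation*}
 K_X\cdot Z=Z^2-D\cdot Z<0 .
\end{equation*}
So some component has $K_X\cdot Z_i<0$, and it is a $(-1)$-curve. It is
disjoint from the general curve, so contracting it creates no base point.
Repeating this, we reach a smooth surface $Y$ with $Z=0$ and $-K_Y\sim D$.

If $D=0$, then $Y$ is a K3 or an abelian surface. Otherwise all plurigenera
vanish, and $Y$ is birationally ruled by Enriques' theorem. The converse is
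proved in Appendix \ref{app:B}. \qed

The proof places every single-valued family on a model $Y$ where it has no base
points. Consider any family without base points on such a $Y$, and suppose that
its curves meet only simple poles of $\omega$. Let $g$ be the genus of $C_u$.
Let $p_1,\dots,p_r$ be the points of $C_u$ over $D$, with orders of contact
$e_j$. Locally on $U$, define
\begin{equation}
 \alpha_j(u)=\int^{F(p_j)}\Res_D\omega ,
\end{equation}
where the integral is taken along $D$. These functions generalize the zeros of
$A$.

\begin{theorem}\label{thm:3}
Such a family gives a single-valued system if and only if there is a partition
of $\{1,\dots,r\}$ into $b$ blocks $I$ such that each sum
$\sum_{j\in I}e_j\alpha_j$ is constant and
\begin{equation}
 N=g+r-b .
\end{equation}
In particular, on a K3 or abelian surface the condition is $N=g$.
\end{theorem}

\noindent{\it Proof.}
For general $u$, the point $F(p_j)$ is a smooth point of $D$. Choose
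coordinates there with $\omega=(ds/s)\wedge dy$. Let $\tau$ be a coordinate
along the curves that vanishes at $p_j$. Then $s=\tau^{e_j}\times(\text{unit})$
and $y=\alpha_j(u)+O(\tau)$. So $\eta_n$ has at most a simple pole at $p_j$,
with residue $-e_j\,\rd\alpha_j/\rd u_n$, and it is holomorphic away from the
$p_j$.

Thus we may take $\calO_P=\bbC^r$. The indicator function of $I$ lies in
$V_u^\perp$ exactly when $\sum_{j\in I}e_j\,d\alpha_j=0$. The spaces of
Rosenlicht type in $H^0(K(P))$ are obtained by choosing a partition and
requiring the total residue on each block to vanish. Such a space has dimension
$g+r-b$. It contains $V_u$ when the sums are constant, and it equals $V_u$ when
in addition $N=g+r-b$. \qed

The proof also shows that $N\le g+r-b$ whenever the sums are constant. The
single-valued families are the ones that attain this bound.

For multiple poles of $\omega$, the criterion \eqref{ring} cannot be replaced
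by a finite list. Take $\omega=dz\wedge d\lambda$ and
$z=\sum_{i=1}^nv_i\lambda^{i-1}$. Restrict the $v_i$ with $2i>n$ to an
arbitrary irreducible subvariety, and leave the others free. Then
$V^\perp\subset\bbC[\epsilon]/(\epsilon^{n+1})$ is spanned by $1$ and by
combinations of the $\epsilon^i$ with $2i>n$. It is a ring for every choice of
the subvariety.

We can now answer the questions raised in \cite{TT}. In both corollaries the
spectral curves are arbitrary, and need not be graphs.

\begin{corollary}
The surface $\Sigma\times\bbP^1$ with the form \eqref{cyl} carries a
single-valued system if and only if $\theta$ has no zeros. The only bases are
therefore the sphere, the cylinder and the torus.
\end{corollary}

\noindent{\it Proof.}
If $\theta$ has no zeros, neither has $\omega$, and Theorem \ref{thm:2}
applies. Conversely, let $Y$ be as in Theorem \ref{thm:2}, and blow it up until
it dominates $\Sigma\times\bbP^1$. The zeros and poles of $\omega$ stay
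disjoint at each step, because blowing up a point of the polar divisor creates
no curve of zeros. Near any point of the strict transform of $\{z=0\}$ we thus
have $\omega=ds\wedge dy/(s\psi)$ with $\psi$ holomorphic. The residue
$\theta=dy/\psi(0,y)$ has no zeros. \qed

\begin{corollary}
Let $X$ be a relatively minimal elliptic surface with a section. It carries a
single-valued system, for some $\omega$, if and only if it is a rational
surface, a K3 surface, or the product of an elliptic curve with a curve of
genus at most one.
\end{corollary}

\noindent{\it Proof.}
Let $\gamma$ be the genus of the base and $m=\chi(\calO_X)$. The canonical
bundle is pulled back from a line bundle of degree $2\gamma-2+m$ on the base.
If this degree is positive, $X$ has Kodaira dimension one and is excluded by
Theorem \ref{thm:2}. The remaining values $(\gamma,m)=(0,0),(0,1),(0,2),(1,0)$
give the listed surfaces, which are Poisson, and the bielliptic surfaces, which
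are again excluded. \qed

In particular, consider the general surface
\begin{equation*}
 y^2=4z^3+g_2(\lambda)z+g_3(\lambda),\qquad
 \deg g_2=4m,\quad\deg g_3=6m .
\end{equation*}
For $m\ge3$, no choice of 2-form and of curves gives a single-valued system on
it. For the choice suggested in \cite{TT}, namely $\omega=dz\wedge d\lambda/y$
and $z=A(\lambda)$ with $\deg A\le2m$, the obstruction is explicit. All the
differentials $\delta A\,d\lambda/y$ vanish to order at least $m-2$ over
$\lambda=\infty$, and the general one to exactly that order. So there is an
open set of solutions with
\begin{equation}
 \lambda_1(t)\sim\mathrm{const}\cdot(t-t_0)^{-1/(m-1)} .
\end{equation}

\section{Conclusion}
\label{sec:conc}

Separated variables and a generating function of Seiberg-Witten type exist for
every family of curves on a surface with a 2-form. Single-valuedness of the
solutions is much more restrictive.
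\begin{itemize}
\item It is decided by the condition \eqref{ring}. If one flow is free of
algebraic branch points, all flows are linear on a generalized Jacobian.
\item It occurs exactly on K3, abelian and ruled Poisson surfaces, up to
birational equivalence.
\item When the curves meet only simple poles, the admissible families are the
largest ones with given genus, given orders of contact and given sums
\eqref{block}. The rational, trigonometric and elliptic graphs obey the same
rule on their moving zeros and poles.
\end{itemize}
We have not determined which branching systems have only finitely many
branches. Nor have we treated separation relations in which the points lie on
different curves.

\appendix

\section{Proof of Lemma \ref{lem:local}}
\label{app:A}

Since the rank is constant along $\Delta$, the two hypotheses at the given
point persist at nearby points of $\Delta$. We move the point so that near it
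the zero set of $\det\Phi$ is $\Delta=\{s=0\}$, where $s$ is a local coordinate.

The vector field $v=\Phi^{-1}c$ is meromorphic, with poles only on $\Delta$. It
does have a pole there, because $c$ is not in the image of $\Phi$. After moving
the point once more, we can write $v=s^{-m}w$ with $m\ge1$ and $w$ holomorphic
and nowhere zero. The vector $\Phi w=s^mc$ vanishes on $\Delta$. So $w$ spans
the kernel of $\Phi$ there, and it is transverse to $\Delta$.

Choose coordinates $(\tau,y)$ with $w=\rd/\rd\tau$ and $\Delta=\{\tau=0\}$. The
solutions of $\dot x=v$ are
\begin{equation*}
 y=\mathrm{const},\qquad
 t-t_0=\int_0^\tau s^m\,d\tau=\tau^{m+1}\times(\text{unit}).
\end{equation*}
Thus $\tau$ is a convergent series in $(t-t_0)^{1/(m+1)}$ with $m+1$ distinct
values. These trajectories fill a neighbourhood of the point, apart from
$\Delta$ itself. \qed

\section{Existence of systems on Poisson surfaces}
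\label{app:B}

Let $\operatorname{div}\omega=-D$ on $Y$ with $D\ge0$. Let $C$ be a general
member of a very ample linear system of large dimension, and let $g$ be its
genus.

If $Y$ is a K3 surface, then $\dim|C|=g$. If $Y$ is abelian, then
$\dim|C|=g-2$, and the translates of the members of $|C|$ form a family of
dimension $g$. In both cases $V\subset H^0(K_C)$ has dimension $g$. Hence
$V=H^0(K_C)$, which is of Rosenlicht type.

Now let $D\ne0$, take the family $|C|$, and put $P=D|_C$. By adjunction,
$\omega$ identifies $\calO_C(C)$ with $K_C(P)$. It identifies $V$ with the image
of $H^0(Y,\calO(C))$, which is the kernel of
\begin{equation*}
 H^0(C,\calO_C(C))\longrightarrow H^1(Y,\calO_Y).
\end{equation*}
The Serre dual of this map is the restriction
$H^1(Y,\calO(-D))\to H^1(C,\calO_C(-P))$. So $V$ is the annihilator of the
image of this restriction.

We claim that $H^1(Y,\calO_Y)\to H^1(D,\calO_D)$ is injective. This is clear if
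$Y$ is rational. Otherwise $Y$ maps onto a curve $\Sigma$ with general fibre
$\bbP^1$, and $H^1(Y,\calO_Y)=H^1(\Sigma,\calO_\Sigma)$. The divisor $D$ has
degree $2$ on a fibre, so one of its components maps onto $\Sigma$. Pullback to
the normalization of that component is injective on $H^1(\calO)$, which proves
the claim.

It follows that the connecting map $H^0(D,\calO_D)\to H^1(Y,\calO(-D))$ is
surjective. Under restriction to $C$ it is compatible with the connecting map
$\calO_P\to H^1(C,\calO_C(-P))$, which Serre duality turns into the residue
pairing. Therefore
\begin{equation*}
 V=\{\nu\in H^0(K_C(P))\mid\langle R,\nu\rangle=0\},
\end{equation*}
where $R$ is the image of the ring $H^0(D,\calO_D)$ in $\calO_P$. This space
contains $H^0(K_C)$. Since $1\in R$, every polar part orthogonal to $R$ belongs
to a global differential, so $V^\perp=R$. Thus $V$ is of Rosenlicht type. \qed

\end{document}
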